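\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\setenumerate[1]{label=(\alph*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}

\title[Factorization with prescribed stabilizers]{Counterexamples to weak and strong factorization for Deligne--Mumford stacks with prescribed stabilizers}
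\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study factorization into stacky blow-ups among Deligne--Mumford stacks whose stabilizers are $p$-groups.
For orbifold surfaces, weak and strong factorization hold if and only if $p \leq 3$.
For $p \geq 5$ both fail in every dimension at least two, and there are birational maps which factor weakly but not strongly.
The Bittner presentation fails as well, with a kernel of infinite rank when $p \geq 7$.
No finite set of auxiliary primes restores weak factorization for all $p$.
\end{abstract}

\maketitle

\section{Introduction}
We work over an algebraically closed field $k$ of characteristic zero.
All stacks are Deligne--Mumford, separated and of finite type over $k$.
An \emph{orbifold} is a smooth, irreducible stack with trivial generic stabilizer.

By the weak factorization theorem \cite{akmw, wlodarczyk}, any two birational smooth, proper varieties are joined by a chain of blow-ups and blow-downs with smooth centers.
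From this, Bittner \cite{bittner} derived a presentation of the Grothendieck group of varieties.
Bergh \cite{bergh-wf} extended her presentation to Deligne--Mumford stacks, using a weak factorization theorem due to Rydh, to Harper \cite{harper} and, for global quotients, to himself.
For stacks, the elementary step is a \emph{stacky blow-up}: one blows up a smooth center and then extracts an $r$-th root of the exceptional divisor.
The integer $r \geq 1$ is called the \emph{weight}.

Two questions remain.
The first concerns the stacks which occur along the way.
A root construction creates new stabilizers, and the theorem says nothing about their orders.
Can one avoid primes which do not already divide the order of a stabilizer at one of the two ends?
Failing that, does some fixed finite set of extra primes suffice?

The second question is that of \emph{strong factorization}: can all the blow-ups be performed before all the blow-downs?
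The known results point towards a positive answer.
For varieties it holds locally along any valuation, by Cutkosky and Karu \cite{cutkosky, karu}, and it holds for projective threefolds, by Tschinkel--Zhang \cite{tz}.
Adiprasito--Pak \cite{ap} proved it for toric varieties of any dimension when arbitrary weighted blow-ups are allowed.

In this article we show that both parts of the first question have a negative answer.
We also show that the second has a negative answer once the stabilizers are prescribed, even for maps which factor weakly.

\subsection{Main results}
Let $S$ be a set of primes.
An \emph{$S$-number} is a positive integer with all prime factors in $S$.
An \emph{$S$-stack} is a stack whose stabilizers have $S$-numbers as orders, and an \emph{$S$-blow-up} is a stacky blow-up whose weight is an $S$-number.
When $S = \{p\}$, we write $p$ in place of $S$.

Let $X \dashrightarrow Y$ be a birational map of proper $S$-orbifolds.
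A \emph{weak $S$-factorization} expresses it as a composition of $S$-blow-ups of proper orbifolds and their inverses.
A factorization into stacky blow-ups and blow-downs is of this kind precisely when all its terms are $S$-stacks.
A \emph{strong $S$-factorization} expresses the map as $X \leftarrow Z \to Y$, where both arrows are compositions of $S$-blow-ups.
The centers are only required to be smooth.
They need not be toric, have normal crossings with a boundary, or avoid the locus where the map is an isomorphism.

\begin{theorem}[Factorization of $p$-orbifolds]
\label{t-factor}
Let $p$ be a prime.
\begin{enumerate}
\item
\label{it-small}
If $p \leq 3$, then every birational map of proper $p$-orbifold surfaces has a strong $p$-factorization.
\item
\label{it-weak}
If $p \geq 5$, then in every dimension at least two there is a birational map of proper $p$-orbifolds without a weak $p$-factorization.
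\item
\label{it-strong}
If $p \geq 5$, then in every dimension at least two there is a birational map of proper toric $p$-orbifolds which has a weak $p$-factorization but no strong $p$-factorization.
\end{enumerate}
\end{theorem}

Let $\K_0(\DM_S)$ be the Grothendieck group of $S$-stacks, defined by the scissors relations.
Let $\K_0(\DM_S^{\mathrm{sp}})$ be the group with one generator $\{X\}$ for each smooth, proper $S$-stack up to isomorphism, and with relations
\begin{equation}
\label{eq-relation}
\{\widetilde{X}\} - \{E\} = \{X\} - \{Z\}, \qquad \{\emptyset\} = 0
\end{equation}
for the $S$-blow-ups $\widetilde{X} \to X$ with center $Z$ and exceptional divisor $E$.
There is a natural homomorphism
\begin{equation}
\label{eq-bittner}
\K_0(\DM_S^{\mathrm{sp}}) \to \K_0(\DM_S),
\end{equation}
which is an isomorphism when $S$ consists of all primes \cite[Theorem~1.1]{bergh-wf}.

\begin{theorem}[Failure of the Bittner presentation]
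\label{t-bittner}
Let $S = \{p\}$.
The kernel of \eqref{eq-bittner} is non-zero if $p = 5$, and has infinite rank if $p \geq 7$.
\end{theorem}

\begin{theorem}[Unavoidable weights]
\label{t-weights}
Let $p \equiv 1 \pmod 4$ be a prime.
There is a proper toric orbifold surface $X$, with a single stacky point whose stabilizer is $\mu_p$, with the following property.
Every chain of stacky blow-ups and blow-downs joining $X$ to a variety has a weight divisible by a prime which is a quadratic non-residue modulo $p$.
Moreover, \eqref{eq-bittner} is not injective for any $S$ which contains $p$ and contains no such prime.
\end{theorem}

Given a finite set $S_0$ of primes, there are infinitely many primes $p$ congruent to $1$ modulo $8\prod_{\ell \in S_0}\ell$.
By quadratic reciprocity, Theorem~\ref{t-weights} shows that weak factorization and the Bittner presentation fail for each of the sets $S_0 \cup \{p\}$.

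\begin{remark}
The closest earlier work is that of Kresch--Tschinkel \cite{kt}, who found a connection between birational invariants of orbifold surfaces and modular curves, and of Kontsevich--Pestun--Tschinkel \cite{kpt} in the equivariant setting.
The blow-up relation in Definition~\ref{def-symbol} is a variant of the one in those articles, and goes back to Manin's relations for modular symbols \cite{manin}.
Their invariants concern representable modifications.
The points added here are invariance under root constructions, and the extension of the symbols to invariants satisfying \eqref{eq-relation} in all dimensions.

The valuation used for Theorem~\ref{t-factor}\,\ref{it-strong} is of the kind found by Abhyankar \cite{abhyankar} in his counterexample to simultaneous resolution.
We combine it with the Bruhat--Tits tree.
The same division between $p \leq 3$ and $p \geq 5$ appears in Hutchinson's study of unimodular rows over $\ZZ[1/p]$ \cite{hutchinson}.
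\end{remark}

\begin{remark}
We do not settle the strong factorization conjectures of Hironaka and Oda for varieties of dimension at least four.
Our counterexample uses non-trivial stabilizers in an essential way.
\end{remark}

\subsection{Preliminaries}
Let $f$ be a constructible function on an algebraic space $M$, with values in an abelian group.
We write $\int_M f = \sum_a \chi_c(f^{-1}(a))\,a$, where $\chi_c$ is the Euler characteristic with compact support.
In characteristic zero, such an integral can be computed by first integrating along the fibers of a morphism \cite{macpherson}.
We call this \emph{Fubini's theorem}.
If $\Gm$ acts on $M$ and $f$ is invariant, then the integral equals the integral over the fixed locus.
We call this \emph{localization}.

We write characters additively, and $\PP(V)$ denotes the space of lines in $V$.
We use freely that any two smooth subdivisions of a two-dimensional rational cone have a common refinement, obtained from either by repeatedly inserting the sum of two adjacent generators.

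\subsection{Outline}
Section~\ref{s-symbols} constructs local invariants of stacky points.
In Section~\ref{s-bittner} we integrate them, and prove Theorems~\ref{t-bittner}, \ref{t-weights} and~\ref{t-factor}\,\ref{it-weak}.
Section~\ref{s-strong}, which can be read independently, contains the counterexample to strong factorization.
Section~\ref{s-small} treats the primes $2$ and $3$.

\section{Symbols}
\label{s-symbols}
Let $\Phi$ be a function, with values in an abelian group, on the finite subgroups $H \subset \Gm^2$ whose order is an $S$-number.
Given characters $a, b$ of a finite group whose order is an $S$-number, we write $\Phi(a, b)$ for the value of $\Phi$ on the image of $(a, b)$.

\begin{definition}
\label{def-symbol}
We call $\Phi$ an \emph{$S$-symbol} if the following hold:
\begin{enumerate}
\item
\label{ax-sym}
$\Phi(a, b) = \Phi(b, a)$;
\item
\label{ax-blow}
$\Phi(a, b) = \Phi(a, b - a) + \Phi(a - b, b)$;
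\item
\label{ax-root}
$\Phi(H') = \Phi(H)$ whenever $H'$ is the inverse image of $H$ under the map $(x, y) \mapsto (x^r, y)$ for an $S$-number $r$.
\end{enumerate}
\end{definition}

An $S$-symbol vanishes on the trivial group by \ref{ax-blow}.
Hence $\Phi(a, 0) = 0$ by \ref{ax-root}, and $\Phi(a, a) = 0$ by \ref{ax-sym} and \ref{ax-blow}.

We translate the definition into the language of lattices.
Identify the roots of unity in $k$ with $\QQ/\ZZ$.
A finite subgroup of $\Gm^2$ then has the form $N/(\ZZ e_1 + \ZZ e_2)$, where $N \subset \QQ^2$ is a lattice containing the standard basis $e_1, e_2$.
Thus it corresponds to an isomorphism class of triples $(N; e_1, e_2)$.
The terms on the right-hand side of \ref{ax-blow} correspond to $(N; e_1 + e_2, e_2)$ and $(N; e_1, e_1 + e_2)$, and the group $H'$ in \ref{ax-root} corresponds to $(N; re_1, e_2)$.

The \emph{index} of a two-dimensional cone $C$ in $N$ is the index of the sublattice spanned by its primitive generators.
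To give an $S$-symbol, it suffices to give an isomorphism invariant $\Phi(N, C)$, for cones whose index is an $S$-number, such that
\begin{equation}
\label{eq-additive}
\Phi(N, \langle e_1, e_2\rangle) = \Phi(N, \langle e_1, e_3\rangle) + \Phi(N, \langle e_3, e_2\rangle),
\qquad e_3 = e_1 + e_2,
\end{equation}
whenever the index of $\ZZ e_1 + \ZZ e_2$ in $N$ is an $S$-number.
In this situation we write $e_i = r_iu_i$ with $u_i$ primitive and $r_i > 0$.
The $r_i$ are $S$-numbers, since they divide that index.

For $a$ prime to $n$, let $H_{n, a} = \{(\zeta, \zeta^a) \mid \zeta \in \mu_n\}$.
This group corresponds to $N = \ZZ^2 + \ZZ\cdot\frac1n(1, a)$, in which $e_1$ and $e_2$ are primitive.

\begin{proposition}
\label{pr-quadratic}
Let $p \in S$.
Assume that $p \equiv 1 \pmod 4$ and that all other primes in $S$ are squares modulo $p$.
Then there is an $S$-symbol with values in $\{\pm 1\}$ such that $\Phi(H_{p, a})$ is the Legendre symbol $(a/p)$.
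\end{proposition}
\begin{proof}
Let $u, u'$ be the primitive generators of $C$.
Put $\Phi(N, C) = (\lambda/p)$ if $u' \equiv \lambda u \pmod{pN}$, and put $\Phi(N, C) = 1$ if $u$ and $u'$ are not proportional modulo $p$.
This is symmetric in $u$ and $u'$.
For $H_{p, a}$ we have $e_1 \equiv -ae_2 \pmod{pN}$, which gives the stated value.

The relation \eqref{eq-additive}, written multiplicatively, is clear if $u_1, u_2, u_3$ are all proportional modulo $p$, or if no two of them are.
Suppose that exactly one pair $u_i, u_j$ is proportional.
Divide the relation $r_1u_1 + r_2u_2 = r_3u_3$ by the greatest common divisor of its coefficients.
The coefficient of the remaining vector must be divisible by $p$, so $r_iu_i \equiv \pm r_ju_j \pmod{pN}$.
Neither $r_i$ nor $r_j$ is divisible by $p$, since otherwise all three coefficients would be.
By our assumptions, $\pm r_i/r_j$ is a square modulo $p$.
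Hence all three terms in \eqref{eq-additive} are trivial.
\end{proof}

We now take $S = \{p\}$.
For $m \geq 1$, let $V_m$ be the space of functions $\varphi\colon \PP^1(\ZZ/p^m) \to \QQ$ satisfying
\begin{equation}
\label{eq-manin}
\begin{gathered}
\varphi(a : b) = \varphi(b : a) = \varphi(a : b - a) + \varphi(a - b : b),\\
\varphi(a : b) = 0 \quad \text{if } p \mid ab.
\end{gathered}
\end{equation}

\begin{lemma}
\label{l-dimension}
If $p \geq 5$, then $\dim V_m \geq \frac{p - 5}{12}\,p^{m - 1} - \frac52$.
\end{lemma}
\begin{proof}
Let $U$ be the set of points $(1 : t)$ with $t \not\equiv 0, \pm 1 \pmod p$.
Consider the functions supported on $U$ which satisfy $\varphi(a : b) = \varphi(b : a) = -\varphi(a : -b)$.
The group of order four generated by $t \mapsto 1/t$ and $t \mapsto -t$ acts freely on $U$, except at the solutions of $t^2 = -1$, of which there are at most two.
So these functions form a space of dimension at least $((p - 3)p^{m - 1} - 2)/4$.

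For such a function, the substitution $(x, y, z) = (a, -b, b - a)$ turns the three-term relation in \eqref{eq-manin} into
$$
\varphi(x : y) + \varphi(y : z) + \varphi(z : x) = 0, \qquad x + y + z = 0.
$$
If $p$ divides one of $x, y, z$, then all three terms vanish.
There remain $(p - 2)p^{m - 1}$ triples $(x : y : z)$, and the relation is invariant under permutations of the entries.
The only orbits with fewer than six elements are those of $(1 : 1 : -2)$ and, if $\omega^2 + \omega + 1 = 0$ has a solution, of $(1 : \omega : \omega^2)$.
Hence there are at most $(p - 2)p^{m - 1}/6 + 2$ conditions.
Subtracting gives the bound.
\end{proof}

A $p$-symbol has to be defined on $p$-groups of every order.
The next result shows that the finitely many conditions \eqref{eq-manin} suffice to produce one.

\begin{proposition}
\label{pr-extension}
For each $\varphi \in V_m$ there is a $p$-symbol $\Phi$, depending linearly on $\varphi$, such that $\Phi(H_{p^m, a}) = \varphi(1 : a)$ for all $a$ prime to $p$.
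\end{proposition}
\begin{proof}
Let $L \subset N$ be a sublattice such that $N/L$ is cyclic of order $p^m$.
Given a basis $f_1, f_2$ of $L$, represent a generator of $N/L$ by $(af_1 + bf_2)/p^m$ and put $\varphi_L(\langle f_1, f_2\rangle) = \varphi(a : b)$.
For an arbitrary cone $C$, let $\varphi_L(C)$ be the sum of these values over a subdivision of $C$ which is smooth with respect to $L$.
By the three-term relation, this is independent of the subdivision.
In particular, $\varphi_L$ is additive under all subdivisions.

For a primitive vector $u \in N$, put $L(u) = \ZZ u + p^mN$.
Then $N/L(u)$ is cyclic of order $p^m$, and $L(u) = L(u')$ if and only if $p^m$ divides $\det(u, u')$.
For a cone $C$ with primitive generators $u, u'$, we define
$$
\Phi(N, C) =
\begin{cases}
\varphi_{L(u)}(C) & \text{if } L(u) = L(u'),\\
0 & \text{otherwise.}
\end{cases}
$$
For $H_{p^m, a}$ we have $L(e_1) = L(e_2) = \ZZ^2$, which gives the stated value.

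We verify \eqref{eq-additive}.
If the three lattices $L(u_i)$ coincide, it follows from the additivity of $\varphi_L$.
If they are pairwise distinct, all terms vanish.
Assume therefore that $L := L(u_i) = L(u_j) \neq L(u_l)$, where $\{i, j, l\} = \{1, 2, 3\}$.
The index of $\langle u_i, u_l\rangle$ is $p^c$ for some $c < m$, so $N$ has a basis $u_i, f$ with $u_l = xu_i + p^cf$ and $x \in \ZZ$.
The vectors $u_i$ and
$$
g = p^{m - c}u_l = xp^{m - c}u_i + p^mf
$$
form a basis of $L$.
Since $f = (-xp^{m - c}u_i + g)/p^m$ generates $N/L$, we obtain
$$
\varphi_L(\langle u_i, u_l\rangle) = \varphi(-xp^{m - c} : 1) = 0.
$$
In the same way, $\varphi_L(\langle u_j, u_l\rangle) = 0$.
Additivity of $\varphi_L$ now forces $\varphi_L(\langle u_i, u_j\rangle) = 0$.
Thus all three terms in \eqref{eq-additive} vanish in this case too.
\end{proof}

\section{Weak factorization and the Bittner presentation}
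\label{s-bittner}
In this section, we turn an $S$-symbol $\Phi$ into a homomorphism defined on $\K_0(\DM_S^{\mathrm{sp}})$.
This requires a formula which applies in any dimension and allows non-abelian stabilizers.

Let $G$ be a finite group whose order is an $S$-number, and let $V$ be a representation of $G$.
Let $F(V)$ be the variety of flags $\ell \subset P \subset V$ with $\dim \ell = 1$ and $\dim P = 2$.
The stabilizer of a flag acts on $\ell$ and $P/\ell$ by characters $a$ and $b$, and we put
$$
i_G(V) = \int_{F(V)/G} \Phi(a, b - a).
$$
Similarly, if $W$ is another representation, then the stabilizer of a point of $\PP(V) \times \PP(W)$ acts on the two lines by characters $a$ and $b$, and we put
$$
j_G(V, W) = \int_{(\PP(V) \times \PP(W))/G} \Phi(a, b).
$$
Note that $i_G(V) = 0$ if $\dim V \leq 1$ or if $G$ is trivial.

\begin{lemma}
\label{l-sum}
The expression $j_G(V, W)$ is symmetric, and it is additive for direct sums in each argument.
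Furthermore,
$$
i_G(V \oplus W) = i_G(V) + i_G(W) + j_G(V, W).
$$
\end{lemma}
\begin{proof}
Symmetry is clear.
Let $\Gm$ act on a direct sum by scaling the second summand.
This action commutes with $G$, so it preserves the integrands.
Since $\Gm$ is connected, its fixed locus in a quotient by $G$ is the quotient of its fixed locus.
Additivity of $j_G$ now follows by localization.

The fixed locus in $F(V \oplus W)$ consists of $F(V)$, $F(W)$ and two copies of $\PP(V) \times \PP(W)$.
The latter parametrize the flags in which $P$ is the sum of a line in $V$ and a line in $W$, and $\ell$ is one of these two lines.
Together they contribute the integral of $\Phi(a, b - a) + \Phi(b, a - b) = \Phi(a, b)$.
\end{proof}

Let $X$ be a smooth $S$-stack with coarse space $X_{\mathrm{cs}}$.
For a point $x$, let $G_x$ denote its stabilizer.
The isomorphism class of $(G_x, T_xX)$ is constant on the strata of a finite stratification, so we may define
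$$
I_\Phi(X) = \int_{x \in X_{\mathrm{cs}}} i_{G_x}(T_xX).
$$

\begin{proposition}
\label{pr-invariant}
The invariant $I_\Phi$ respects the relations \eqref{eq-relation}.
\end{proposition}
\begin{proof}
An $S$-blow-up is an ordinary blow-up followed by a root construction, and its relation follows from the relations for these two steps.

First consider an ordinary blow-up.
Let $z$ be a point of $Z$ with stabilizer $G$, and write $T_zX = V \oplus W$ with $V = T_zZ$.
The points of $E$ over $z$ are parametrized by $\PP(W)/G$.
The point given by a line $\ell$ has stabilizer $G_\ell$.
At this point, the tangent space of $E$ is $V \oplus T_\ell$, where $T_\ell = \Hom(\ell, W/\ell)$, and that of $\widetilde{X}$ is $V \oplus T_\ell \oplus \ell$.
By Lemma~\ref{l-sum}, the integrands for $\widetilde{X}$ and $E$ differ by
$$
j_{G_\ell}(\ell, V) + j_{G_\ell}(\ell, T_\ell).
$$
We integrate this over $\PP(W)/G$, using Fubini's theorem.
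The first term gives $j_G(W, V)$.
A line in $T_\ell$ is the same as a flag $\ell \subset P \subset W$, and its character is $b - a$.
Hence the second term gives $i_G(W)$.
By Lemma~\ref{l-sum}, the sum is $i_G(V \oplus W) - i_G(V)$, which is the difference of the integrands for $X$ and $Z$ at $z$.
Since $\widetilde{X} \setminus E \cong X \setminus Z$, the relation follows by integrating over $Z_{\mathrm{cs}}$.

Next consider the $r$-th root construction along a smooth divisor $Z$.
Keep the notation above.
Now $W$ is a line, on which $G$ acts by a character $a$.
There is a single point over $z$.
Its stabilizer is
$$
\widetilde{G} = \{(g, \zeta) \in G \times \Gm \mid a(g) = \zeta^r\},
$$
which acts on the tangent space $V$ of $E$ through $G$, and on the normal line $\widetilde{W}$ through $\zeta$.
Let $G' \subset G$ be the stabilizer of a line in $V$, and let $b$ be its character on that line.
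The image in $\Gm^2$ of the corresponding subgroup of $\widetilde{G}$ is the full inverse image of $(a, b)(G')$ under $(x, y) \mapsto (x^r, y)$.
Hence $j_{\widetilde{G}}(\widetilde{W}, V) = j_G(W, V)$ by Definition~\ref{def-symbol}\,\ref{ax-root}.
The relation again follows from Lemma~\ref{l-sum}.
\end{proof}

Let $n > 1$ be an $S$-number and let $a$ be prime to $n$.
Extend the cone corresponding to $H_{n, a}$ to a complete fan whose other cones are smooth, and let $X_{n, a}$ be the toric orbifold defined by the primitive generators of its rays.
It has a single stacky point, with stabilizer $\mu_n$.
If the fan has $\rho$ rays and $\LL$ denotes the class of the affine line, then the decomposition into orbits and Lemma~\ref{l-sum} give
\begin{equation}
\label{eq-surface}
\{X_{n, a}\} = \LL^2 + (\rho - 2)\LL + \{\mathrm{B}\mu_n\} \ \text{ in } \K_0(\DM_S),
\qquad
I_\Phi(X_{n, a}) = \Phi(H_{n, a}).
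\end{equation}
Hence, for a suitable integer $c$, the element
$$
\xi_{n, a} = \{X_{n, a}\} - \{X_{n, 1}\} + c\,(\{\PP^1\} - \{\Spec k\})
$$
lies in the kernel of \eqref{eq-bittner}.
Since $\Phi(H_{n, 1}) = 0$, we have
\begin{equation}
\label{eq-kernel}
I_\Phi(\xi_{n, a}) = \Phi(H_{n, a}).
\end{equation}

\begin{proposition}
\label{pr-no-chain}
Assume that $\Phi(H_{n, a}) \neq 0$ for some $S$-symbol $\Phi$, and let $A$ be an abelian variety, possibly a point.
Then no chain of $S$-blow-ups and their inverses joins $X_{n, a} \times A$ to a variety.
\end{proposition}
\begin{proof}
The invariant $I_\Phi$ vanishes on stacks of dimension at most one.
By Proposition~\ref{pr-invariant}, it is therefore constant along a chain of surfaces.
It also vanishes on varieties, so \eqref{eq-surface} settles the case where $A$ is a point.

In general, every term of a chain has a rational map to $A$.
This map is a morphism, as one sees by applying Weil's extension theorem on \'etale charts.
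By generic smoothness, all terms and all centers are smooth over a dense open subset of $A$.
Taking fibers over a point of this subset gives a chain of surfaces joining $X_{n, a}$ to a variety, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-weights}]
Let $a$ be a non-residue modulo $p$, and put $X = X_{p, a}$.
Suppose that $S$ contains $p$ and no non-residue.
Then Proposition~\ref{pr-quadratic} gives an $S$-symbol which is non-trivial on $H_{p, a}$.
The two assertions follow from Proposition~\ref{pr-no-chain} and from \eqref{eq-kernel}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t-bittner} and~\ref{t-factor}\,\ref{it-weak}]
Let $K$ be the kernel of \eqref{eq-bittner}.
An element $\varphi \in V_m$ is determined by its values $\varphi(1 : a)$ with $a$ prime to $p$.
By Proposition~\ref{pr-extension} and \eqref{eq-kernel}, the map $\varphi \mapsto I_\Phi$ therefore embeds $V_m$ in $\Hom(K, \QQ)$.
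For $p \geq 7$, the dimension of $V_m$ is unbounded by Lemma~\ref{l-dimension}, so $K$ has infinite rank.
For $p = 5$, we have $K \neq 0$ by Theorem~\ref{t-weights}.

In either case, we have found a $p$-symbol which is non-trivial on some group $H_{p^m, a}$.
By Proposition~\ref{pr-no-chain}, no birational map $X_{p^m, a} \times A \dashrightarrow \PP^2 \times A$ has a weak $p$-factorization.
\end{proof}

\section{Strong factorization}
\label{s-strong}
In this section, we prove Theorem~\ref{t-factor}\,\ref{it-strong}, so we assume that $p \geq 5$.
We fix a valuation and attach a value group to each orbifold model.
Under $p$-blow-ups this group moves in a tree, and the valuation is chosen so that one edge of the tree is never crossed.

\begin{lemma}
\label{l-slope}
There are positive real numbers $\alpha, \beta$, independent over $\QQ$, with the following property.
Put $\Gamma' = \ZZ\alpha + \ZZ\beta$ and $\Gamma = \ZZ p\alpha + \ZZ(\alpha + \beta)$.
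If $\alpha', \beta' > 0$ form a basis of $\Gamma'$ and $\alpha, \beta \in \NN\alpha' + \NN\beta'$, then neither $\alpha'$ nor $\beta'$ lies in $\Gamma$.
\end{lemma}
\begin{proof}
Consider the two moves $(a, b) \mapsto (a, b - a)$ and $(a, b) \mapsto (a - b, b)$.
Call a pair in $\FF_p^2$ \emph{good} if its entries are non-zero and distinct.
Applied to a good pair, both moves give pairs with non-zero entries.
If neither result were good, we would have $b = 2a$ and $a = 2b$, which is impossible since $p \neq 3$.
Starting from the good pair $(1, -1)$, we can thus choose an infinite sequence of moves through good pairs.
Each move occurs infinitely often, since $p$ consecutive applications of the same move would produce a zero.

The lengths of the runs in this sequence define a continued fraction.
Hence the sequence is the subtractive Euclidean algorithm of a pair $\alpha, \beta > 0$ with irrational ratio.
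The group $\Gamma$ is the kernel of the homomorphism $\Gamma' \to \FF_p$ taking $(\alpha, \beta)$ to $(1, -1)$.
So no pair produced by the algorithm has an entry in $\Gamma$.

It remains to see that $(\alpha', \beta')$ is one of these pairs, up to order.
The matrix expressing $\alpha, \beta$ in this basis is non-negative and unimodular.
Unless it is a permutation matrix, one of its rows dominates the other.
Subtracting the smaller row performs one step of the algorithm and leaves a smaller non-negative matrix, so we conclude by induction.
\end{proof}

Let $\Omega$ be the field of Hahn series in a variable $T$, with coefficients in $k$ and real exponents.
It is algebraically closed.
We denote its valuation by $v$ and its valuation ring by $\OO$.
The ring $\OO$ is strictly henselian with residue field $k$.
We embed $k(s, t)$ in $\Omega$ by $s \mapsto T^{p\alpha}$ and $t \mapsto T^{\alpha + \beta}$, so that its value group is $\Gamma$.

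Let $Z$ be a proper orbifold with function field $k(s, t)$.
By the valuative criterion, $\Spec \Omega \to Z$ extends uniquely to $\Spec \OO$.
This morphism lifts to an \'etale chart $U \to Z$.
The local ring $R$ of $U$ at the image of the closed point is regular of dimension two with residue field $k$, and $R \subset \OO$ is a local inclusion.
We call $R$ a \emph{local chart} of $Z$.
Since $\Frac R$ is finite over $k(s, t)$, its value group is free abelian of rank two.

\begin{lemma}
\label{l-monomial}
Let $R$ be a local chart and let $z \in R$ be a regular parameter.
Then the value group of $\Frac R$ has a basis $\xi, \eta > 0$ such that $v(z) \in \NN\xi$ and $v(R \setminus \{0\}) \subset \NN\xi + \NN\eta$.
This group depends only on $Z$.
\end{lemma}
\begin{proof}
We claim that some iterated quadratic transform $R_1$ of $R$ along $v$ has regular parameters $x, y$ with rationally independent values and $v(x) \in \QQ v(z)$.
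Start with $x = z$ and any complementary parameter $y$.
If their values are dependent, then both lie in $\QQ v(z)$.
After interchanging them if necessary, we have $v(x) \leq v(y)$.
Then $x$ is a regular parameter of the quadratic transform, and we repeat.

To see that this stops, let $\delta > 0$ generate the intersection of the value group with $\QQ v(z)$.
Choose $f \in R \setminus \{0\}$ with $v(f) \notin \QQ v(z)$.
Then $f$ is a non-unit, so $f/x$ lies in the quadratic transform.
Its value is again outside $\QQ v(z)$, and it is at most $v(f) - \delta$.
This can happen only finitely many times, which proves the claim.

Put $\xi = v(x)$ and $\eta = v(y)$.
Distinct monomials in $x, y$ have distinct values.
Expanding a non-zero element of $R_1$ modulo a high power of the maximal ideal, we see that its value lies in $\NN\xi + \NN\eta$.
This proves the first assertion.

Any two local charts have a common local-\'etale extension.
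Such an extension commutes with quadratic transforms and preserves regular parameters, so it does not change the group $\ZZ\xi + \ZZ\eta$.
\end{proof}

We denote the value group in Lemma~\ref{l-monomial} by $\Delta(Z)$.

\begin{lemma}
\label{l-step}
An ordinary blow-up does not change $\Delta(Z)$.
A $p$-th root construction along a smooth curve either does not change it, or replaces it by $\Delta(Z) + \ZZ v(z)/p$ for a regular parameter $z$ of a local chart.
\end{lemma}
\begin{proof}
A blow-up does not change the function field of a chart.
A root construction adjoins a $p$-th root of a local equation $z$ of the curve, and $z$ is either a unit or a regular parameter.
If $v(z) \notin p\Delta(Z)$, then the extension has degree $p$ and its value group contains $v(z)/p$, so the value group is as stated.
Otherwise $z = g^p(1 + h)$ with $g, h \in \Frac R$ and $v(h) > 0$.
By the binomial series, the root then lies in the $v$-adic completion of $\Frac R$, which has the same value group.
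\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-factor}\,\ref{it-strong}]
Take $s, t$ as affine coordinates on $\PP^2$.
Let $X \to \PP^2$ be a sequence of blow-ups in torus-fixed points which resolves the indeterminacy of the rational function $t^p/s$.
Let $Y \to \PP^2$ be the $p$-th root construction along the line $s = 0$, followed by the blow-up of the point over the origin.
Then
\begin{equation}
\label{eq-example}
X \to \PP^2 \leftarrow Y
\end{equation}
is a weak $p$-factorization of a toric birational map.

We have $\Delta(X) = \Gamma$.
The orbifold $Y$ has a local chart with regular parameters $s^{1/p}$ and $t/s^{1/p}$, of values $\alpha$ and $\beta$, so $\Delta(Y) = \Gamma'$.
The functions $s$ and $t^p/s$ belong to the local charts of $X$ and $Y$, and therefore to the local charts $R$ of any model dominating one of them.
For such a model, we thus have
\begin{equation}
\label{eq-semigroup}
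p\alpha,\ p\beta \in v(R \setminus \{0\}).
\end{equation}

Consider the graph whose vertices are the lattices $\Delta$ with $\Delta[1/p] = \Gamma[1/p]$, up to multiplication by powers of $p$, and whose edges are given by the inclusions of index $p$.
It is a tree \cite[Chapter~II, \S1.1]{serre}.
Let $e$ be the edge given by $\Gamma \subset \Gamma'$.
A sequence of $p$-blow-ups is a sequence of ordinary blow-ups and $p$-th root constructions.
By Lemma~\ref{l-step}, it defines a walk in this tree.

We claim that such a walk never traverses $e$ if the sequence starts at $X$ or at $Y$.
Suppose that it does, in a step $\Delta \subset \Delta + \ZZ v(z)/p$.
With $\xi, \eta$ as in Lemma~\ref{l-monomial}, this inclusion is
$$
\ZZ\xi + \ZZ\eta \subset \ZZ\,\xi/p + \ZZ\eta.
$$
Up to order and scaling, these lattices are $\Gamma$ and $\Gamma'$.
Hence each of $\Gamma$ and $\Gamma'$ is the direct sum of its intersections with $\QQ\xi$ and $\QQ\eta$.
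Let $\alpha', \beta'$ be the basis of $\Gamma'$ consisting of positive multiples of $\xi, \eta$.
Since $\Gamma$ has prime index in $\Gamma'$, it contains $\alpha'$ or $\beta'$.
On the other hand, \eqref{eq-semigroup} and Lemma~\ref{l-monomial} show that $\alpha$ and $\beta$ have non-negative coordinates in this basis.
This contradicts Lemma~\ref{l-slope}, and the claim follows.

Removing $e$ divides the tree into two components, one containing $\Gamma$ and the other containing $\Gamma'$.
If $X \leftarrow Z \to Y$ were a strong $p$-factorization, then $\Delta(Z)$ would lie in both.
This proves the theorem in dimension two.

In dimension $d > 2$, take the product of \eqref{eq-example} with $\PP^{d - 2}$.
By generic smoothness, a strong $p$-factorization of the resulting map would restrict to a strong $p$-factorization of $X \dashrightarrow Y$ over a general point of $\PP^{d - 2}$.
\end{proof}

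\begin{remark}
The argument for surfaces only uses the centers of $v$.
Thus no $p$-blow-ups make $X \dashrightarrow Y$ an isomorphism at these centers, and the local strong factorization theorem of \cite{cutkosky, karu} also fails for $p$-orbifolds.
\end{remark}

\section{The primes two and three}
\label{s-small}
In this section, we assume that $p \leq 3$.
We call an orbifold surface \emph{simple} if it is obtained from a smooth projective surface by taking roots of $p$-power order along the components of a simple normal crossings divisor.

\begin{lemma}
\label{l-simple}
Every proper $p$-orbifold surface becomes simple after a sequence of $p$-blow-ups.
\end{lemma}
\begin{proof}
After blowing up points, we may assume that the stacky locus lies in a simple normal crossings divisor $D$.
We add all later exceptional curves to $D$.
Each stabilizer preserves the branches of $D$ through its point, so it acts diagonally.

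At a smooth point of $D$, let $a$ and $b$ be the normal and tangent characters.
The character $a$ is faithful, since its kernel fixes a curve transverse to $D$.
Hence $b = ja$ for a minimal $j \geq 0$, and $j = 0$ at all but finitely many points.
Blowing up a point with $j > 0$ produces a node of $D$ and a smooth point with characters $(a, b - a)$.
All other new points have $j = 0$.
We may therefore assume that $j = 0$ at all smooth points of $D$.
This property is preserved by roots along components of $D$ and by blow-ups of nodes.

A node is described by a triple $(N; r_1u_1, r_2u_2)$ with $u_1, u_2$ primitive, as in Section~\ref{s-symbols}.
Taking roots along the two components through it, we arrange that $r_1 = r_2$.
This does not change the cone of any node.
Blowing up the node then divides its cone along $u_1 + u_2$.

Suppose that the cone has index greater than one.
Then $u_2 \equiv \pm u_1 \pmod{pN}$, because $p \leq 3$.
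If $u_2 \equiv -u_1$, then $u_1 + u_2 \in pN$, so both new cones have smaller index.
Otherwise $p = 3$, and $u_1 + u_2$ is primitive and congruent to both $-u_1$ and $-u_2$.
The two new cones then have the same index as before and fall under the first case.
By induction, we can make all indices equal to one.

Now every stabilizer has the form $\mu_{r_1} \times \mu_{r_2}$, acting on the coordinates separately.
Hence the coarse space is a smooth proper surface, and thus projective, and the image of $D$ has simple normal crossings.
The natural morphism to the corresponding root stack is an isomorphism, as can be checked in these coordinates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-factor}\,\ref{it-small}]
Let $X \dashrightarrow Y$ be the given map.
By Lemma~\ref{l-simple}, we may assume that $X$ and $Y$ are simple.
Choose a smooth surface $W$ which resolves the map and is obtained from both $X_{\mathrm{cs}}$ and $Y_{\mathrm{cs}}$ by blowing up points.
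Let $F \subset W$ be the union of the exceptional curves and the inverse images of the two divisors.
We may assume that $F$ has simple normal crossings.

We lift the blow-ups in $W \to X_{\mathrm{cs}}$ one at a time.
Let $X'$ be the simple orbifold constructed so far, and let $w \in X'_{\mathrm{cs}}$ be the next center.
If fewer than two components of the divisor pass through $w$, we add general, sufficiently ample curves through $w$ until there are two.
After taking roots, these two components carry roots of the same order.
The blow-up of the point over $w$ is then simple, and its coarse space is the blow-up of $X'_{\mathrm{cs}}$ in $w$.
We treat $Y$ in the same way.

Once $w$ is blown up, the strict transform of an auxiliary curve through $w$ is a general member of a base point free linear system.
So it misses all later centers.
By Bertini's theorem, the auxiliary curves and $F$ together form a simple normal crossings divisor on $W$.
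We have thus obtained two root stacks of $W$ along this divisor, with orders which are powers of $p$.
Further root constructions of $p$-power order make them equal.
\end{proof}

\end{document}
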